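\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\epf}{\hfill\hbox{\rule{3pt}{6pt}}\\}

\begin{document}

\title{A symmetry of the intersection numbers of a strongly distance-regular graph and a conjecture of Fiol}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a distance-regular graph with diameter $D$, we show that the distance-$D$ graph is strongly regular exactly when the two ends of a certain tridiagonal matrix mirror each other. From this symmetry we deduce Fiol's conjecture for all $D\geq 6$: the distance-$D$ graph is strongly regular only if the graph is antipodal. The diameters four and five remain open.
\end{abstract}

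\section{Introduction}
In Koolen, Park and Yu \cite{KPY}, the eigenvalues of a distance-regular graph with diameter $D$ were studied through the corner entries of a tridiagonal $D\times D$ matrix $T$. For $D=3$, comparing the two corners leads to $(\theta_1+1)(\theta_3+1)<-b_1$. The corners coincide precisely when the distance-3 graph is strongly regular (\cite[Proposition 3.3]{KPY}, \cite[Proposition 4.2.17]{bcn}). (The notation is explained in Section 2.)

A distance-regular graph is called {\em strongly distance-regular} if its distance-$D$ graph is strongly regular, possibly a disjoint union of cliques. The graphs just mentioned, the connected strongly regular graphs and the antipodal graphs have this property. In 2001, Fiol \cite{Fiol2} conjectured that there are no others:
\begin{quote}
{\em A strongly distance-regular graph with diameter at least four is antipodal.}
\end{quote}
The conjecture is among the open problems in the survey \cite{DKT}. Spectral characterizations were obtained by Fiol \cite{Fiol1,Fiol2} and by Brouwer and Fiol \cite{BF}, but to our knowledge the conjecture was open for every $D\geq 4$.

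In this paper we prove it for every $D\geq 6$ (Theorem \ref{main}). We do not settle $D=4$ and $D=5$. There we only determine the form of the intersection array of a counterexample (Corollary \ref{small}).

In Section 3, we extend the comparison of the corners of $T$ along the whole diagonal (Theorem \ref{mirror}), and we prove an inequality for graphs with $c_2\geq2$ (Proposition \ref{ineq}). Together with a theorem of Ivanov, these leave a single family of intersection arrays. This family is excluded in Section 4, and the main result follows in Section 5.

\section{Definitions and preliminaries}
Our graphs are finite and simple, and our terminology follows \cite{bcn}. Throughout, $\Gamma$ is a distance-regular graph with $v$ vertices, valency $k$, diameter $D\geq3$ and intersection array $\{b_0,\ldots,b_{D-1};c_1,\ldots,c_D\}$, and $a_i=k-b_i-c_i$. We write $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$, and put $\Gamma(x)=\Gamma_1(x)$, $k_i=|\Gamma_i(x)|$ and $p^h_{ij}=|\Gamma_i(x)\cap\Gamma_j(y)|$ for $y\in\Gamma_h(x)$. The $b_i$ are non-increasing, the $c_i$ are non-decreasing, and $k_ic_i=k_{i-1}b_{i-1}$.

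The adjacency matrix $A$ has distinct eigenvalues $k=\theta_0>\cdots>\theta_D$, with multiplicities $m_0,\ldots,m_D$. The distance-$D$ graph has adjacency matrix $A_D=\pi(A)$, where $\pi$ is a rational polynomial. Thus $\Gamma$ is strongly distance-regular if $p^1_{DD}=\cdots=p^{D-1}_{DD}$, and it is {\em antipodal} if all these numbers are zero. Note that $p^1_{DD}=k_Da_D/k$.

We need three known results.

\begin{theorem}\label{known}
The following hold:\\
(i) (Terwilliger; \cite[Theorem 5.2.1]{bcn}) If $\Gamma$ has an induced quadrangle, then $c_i-b_i\geq c_{i-1}-b_{i-1}+a_1+2$ for $1\leq i\leq D$;\\
(ii) (\cite[Theorem 5.4.1]{bcn}) If $D\geq4$ and $c_2\geq2$, then $c_3\geq 3c_2/2$;\\
(iii) (Ivanov \cite{Iv}; see \cite[Section 5.9]{bcn}) If $2\leq i\leq i+j\leq D-1$ and $(c_{i-1},b_{i-1})\neq(c_i,b_i)=(c_{i+j},b_{i+j})$, then $j\leq i-1$.
\end{theorem}

Let $T$ be the tridiagonal $D\times D$ matrix with
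$$T_{ii}=k-b_{i-1}-c_i,\qquad T_{i,i+1}=b_i,\qquad T_{i+1,i}=c_i .$$
Its eigenvalues are $\theta_1,\ldots,\theta_D$ (\cite[p.130]{bcn}). Put $W=\pi(T)$, and let $e_1,\ldots,e_D$ be the standard basis of $\mathbb R^D$.

\begin{lemma}\label{T}
The following hold:\\
(i) $T$ and $W$ are self-adjoint for $\langle\xi,\eta\rangle=\sum_i k_ic_i\xi_i\eta_i$;\\
(ii) $We_1=-e_D$ and $(W^2e_1)_i=p^{i-1}_{DD}-p^i_{DD}$;\\
(iii) $\sum_{i=1}^D m_i(k-\theta_i)f(\theta_i)=vk\,f(T)_{11}$ for every polynomial $f$.
\end{lemma}
\pf (i) follows from $k_ib_i=k_{i+1}c_{i+1}$.

Fix a vertex $x$. For a function $F$ with constant value $F_i$ on each $\Gamma_i(x)$, put $\nabla F=(F_{i-1}-F_i)_{i=1}^D$. From $(AF)_i=c_iF_{i-1}+a_iF_i+b_iF_{i+1}$ we get $\nabla AF=T\nabla F$, and so $\nabla A_DF=W\nabla F$. Take for $F$ the indicator function of $x$. Then $\nabla F=e_1$, the function $A_DF$ is the indicator of $\Gamma_D(x)$, and $(A_D^2F)_i=p^i_{DD}$. This gives (ii).

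The left-hand side of (iii) is the trace of $(kI-A)f(A)$. Each diagonal entry of this matrix equals $k(\nabla f(A)F)_1=kf(T)_{11}$.
\epf

\section{Some equalities and an inequality}
In this section we first compare the two ends of $T$. Consider the sequence
\begin{equation}\label{seq}
T_{11},\ b_1c_1,\ T_{22},\ b_2c_2,\ \ldots,\ b_{D-1}c_{D-1},\ T_{DD}.
\end{equation}

\begin{theorem}\label{mirror}
Let $1\leq m\leq D-2$. Then the following are equivalent:\\
(i) $p^1_{DD}=p^2_{DD}=\cdots=p^{m+1}_{DD}$;\\
(ii) $(T^j)_{11}=(T^j)_{DD}$ for $1\leq j\leq m$;\\
(iii) the sequence (\ref{seq}) and its reverse agree in their first $m$ terms.\\
In particular, $\Gamma$ is strongly distance-regular if and only if (iii) holds for $m=D-2$.
\end{theorem}
\pf Put $\eta=W^2e_1$. As $W$ commutes with $T$, Lemma \ref{T} gives
$$\langle e_D,T^je_D\rangle=\langle We_1,T^jWe_1\rangle=\langle\eta,T^je_1\rangle .$$
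For $j=0$ this reads $k_Dc_D=k\eta_1$. Hence, for $1\leq j\leq m$,
$$k_Dc_D\bigl((T^j)_{DD}-(T^j)_{11}\bigr)=\sum_{i=2}^{j+1}k_ic_i\eta_i(T^j)_{i1}.$$
The last coefficient is non-zero, as $(T^j)_{j+1,1}=c_1\cdots c_j$. So (ii) holds if and only if $\eta_2=\cdots=\eta_{m+1}=0$, which is (i).

Now expand $(T^j)_{11}$ over closed walks. It equals the $j$-th term of (\ref{seq}) times a product of earlier terms $b_ic_i>0$, plus a polynomial in the earlier terms. The same expression in the reversed sequence gives $(T^j)_{DD}$. The equivalence of (ii) and (iii) follows by induction on $j$.
\epf

\noindent
{\bf Remark.} For $D=3$ the condition is $b_2+c_3=k+1$, as in \cite[Proposition 3.3]{KPY}. For $D=4$ the resulting conditions appear in \cite{BF}. The link between such moments and the mirror symmetry of a tridiagonal matrix is classical.\\

The next inequality will contradict this symmetry when $c_2\geq2$.

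\begin{prop}\label{ineq}
If $D\geq4$ and $c_2\geq2$, then $c_4(b_1+2c_2)>2b_2c_2$.
\end{prop}
\pf Suppose not. Then $c_3\leq c_4<2c_2$. Put $j=2c_2-c_3$, so that $1\leq j\leq c_2/2$ by Theorem \ref{known}(ii). If $j=1$, then $p^4_{22}=c_3c_4/c_2=(2c_2-1)^2/c_2$ is not an integer. So $j\geq2$. From $c_3\leq c_4$ we also obtain
\begin{equation}\label{j}
c_3(b_1+2c_2-b_2)\leq jb_2 .
\end{equation}

For vertices $x,y$ at distance three, put $C=\Gamma(x)\cap\Gamma_2(y)$ and $C'=\Gamma(y)\cap\Gamma_2(x)$. Both sets have size $c_3$, and each vertex of one has $c_2$ neighbors in the other. So two vertices of one set have at least $j$ common neighbors in the other.

If $\Gamma$ has no induced quadrangle, it follows that $C$ and $C'$ are cliques. As $c_3>c_2$, some vertex of $C$ is not adjacent to some vertex of $C'$. These two vertices have at least $2c_2$ common neighbors, which is impossible. So there is an induced quadrangle $x\sim w\sim z\sim w'\sim x$. Theorem \ref{known}(i) with $i=2$ now gives
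$$\max\{a_1,c_2\}\leq b_1+2c_2-b_2 .$$

Let $y$ be one of the $b_2$ vertices of $\Gamma(z)\cap\Gamma_3(x)$. Then $w,w'\in C$. So $y$ is adjacent to at least $j-1$ of the $c_2-2$ common neighbors of $w$ and $w'$ other than $x$ and $z$. Each of these $c_2-2$ vertices has at most $\max\{a_1,c_2\}$ common neighbors with $z$. Using (\ref{j}), we find
$$b_2(j-1)\leq(c_2-2)(b_1+2c_2-b_2)\leq (c_2-2)jb_2/c_3 .$$
But $c_3(j-1)-(c_2-2)j=(j-2)(c_2-j+1)+2>0$, a contradiction.
\epf

\section{Distance-regular graphs with $c_{D-1}=1$ and $c_D=a_1+2$}
In this section we exclude the one remaining family. Its members are the collinearity graphs of certain generalized Moore geometries, whose existence was investigated by Roos and van Zanten \cite{RZ} (see also Fuglister \cite{Fu}). We claim no novelty for the next theorem. A proof is included so that the exact range we need can be checked.

\begin{theorem}\label{moore}
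Let $s,t$ be positive integers with $st\geq2$. No distance-regular graph with diameter $D\geq6$ has intersection array
$$\{s(t+1),st,\ldots,st;\,1,\ldots,1,s+1\}.$$
\end{theorem}

Assume that $\Gamma$ is such a graph. Each edge lies in a unique maximal clique, of size $s+1$, and each vertex lies in $t+1$ of these cliques. A vertex of $\Gamma_{D-1}(x)$ has $s-1$ neighbors in $\Gamma_{D-1}(x)$, and all of them lie in the clique joining it to $\Gamma_{D-2}(x)$. So the $s+1$ neighbors in $\Gamma_{D-1}(x)$ of a vertex $y\in\Gamma_D(x)$ lie in distinct cliques through $y$, and $s\leq t$. If $s=t$, then $\Gamma$ is the collinearity graph of a thick generalized $2D$-gon, and $2D\leq8$ by the Feit--Higman theorem (\cite[Theorem 6.5.1]{bcn}). Hence $s<t$. Put
$$q=st,\quad g=\gcd(s,t),\quad \alpha=s/g,\quad\beta=t/g,\quad\gamma=\sqrt{s/t},$$
and $E=(D+1)t+(D-1)s$.

Conjugating $T$ by ${\rm diag}(\sqrt{k_ic_i})$ gives $(s-1)I+\sqrt q\,M$. Here $M$ is tridiagonal, with diagonal $(-\gamma,0,\ldots,0,-\gamma)$ and ones next to the diagonal. We call the eigenvalues $w$ of $M$ the {\em roots}. They are simple and lie in $(-2,2)$. For a root $w=z+z^{-1}$, put
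$$y=\sqrt q\,w,\qquad Y=y/g,\qquad X=Y+\alpha+\beta=\beta(z+\gamma)(1+\gamma z)/z .$$
Then $y+s-1$ is an eigenvalue of $\Gamma$, and $0<X<4\beta$. The numbers $X$ are the eigenvalues of an integral tridiagonal matrix with diagonal $(\beta,\alpha+\beta,\ldots,\alpha+\beta,\beta)$ and off-diagonal products $\alpha\beta$. Its proper leading minors are $\beta,\beta^2,\ldots,\beta^{D-1}$. So $X$ and $Y$ are algebraic integers, and
\begin{equation}\label{det}
\textstyle\prod X=\beta^{D-1}(\beta-\alpha).
\end{equation}

\begin{lemma}\label{spec}
The following hold:\\
(i) Each root has a {\em type} $\varepsilon=\pm1$ such that
\begin{equation}\label{z}
z^D(z+\gamma)=\varepsilon(1+\gamma z).
\end{equation}
There are $\lfloor D/2\rfloor$ roots of type $1$ and $\lceil D/2\rceil$ of type $-1$;\\
(ii) Algebraically conjugate numbers $Y$ have the same type, and $q$ is a square if $D$ is even;\\
(iii) The multiplicity of $y+s-1$ is a fixed rational multiple of
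$$\frac{4q-y^2}{(q+1-y)(Dy+E)},$$
and $Y$ has degree at most two over $\mathbb Q$.
\end{lemma}
\pf (i): The eigenvector $\varphi$ of $M$ with $\varphi_1=1$ is given by
$$(z-z^{-1})\varphi_i=z^{i-1}(z+\gamma)-z^{1-i}(z^{-1}+\gamma).$$
By the symmetry of $M$ we have $\varphi_{D+1-i}=-\varepsilon\varphi_i$ for a sign $\varepsilon$, and this gives (\ref{z}). The two equations (\ref{z}) have $2D+2$ solutions in all. These are the $2D$ numbers $z^{\pm1}$, together with $1$ (for $\varepsilon=1$) and $-1$ (for $\varepsilon=(-1)^{D+1}$). The count follows.

(ii): From $We_1=-e_D$, $\varphi_D=-\varepsilon$ and $k_Dc_D/k=q^{D-1}$ we get $\pi(y+s-1)=\varepsilon q^{(D-1)/2}$. As $A_D$ has trace zero, $q^{(D-1)/2}$ is rational. Both claims follow.

(iii): For $1\leq i<D$ we have $\varphi_i^2-w\varphi_i\varphi_{i+1}+\varphi_{i+1}^2=1+\gamma w+\gamma^2$. Summing, and using $w\sum\varphi_i^2=2\sum\varphi_i\varphi_{i+1}-2\gamma$, we find
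$$\textstyle(4-w^2)\sum\varphi_i^2=2(Dy+E)/t .$$
By Lemma \ref{T}(iii) the multiplicity is $vk/\bigl((q+1-y)\sum\varphi_i^2\bigr)$, which gives the formula. So $4q-y^2=C(q+1-y)(Dy+E)$ with $C$ rational. This is not an identity in $y$, as it fails for $y=q+1$.
\epf

We call the minimal polynomial of a number $Y$ a {\em factor}. For a factor $f$, let $N_f$ be the product of the numbers $X$ over the roots belonging to $f$. Given a prime $\ell$, let $\nu$ be an extension of the $\ell$-adic valuation to the algebraic numbers, and let $\equiv$ denote congruence modulo its maximal ideal.

\begin{lemma}\label{val}
There are positive integers $\beta_f$ and $\delta_f$ such that the following hold:\\
(i) For each type, the $\beta_f$ are pairwise coprime with product $\beta$;\\
(ii) If $\ell\mid\beta_f$, then one root of $f$ has $\nu(w)=-\nu(\beta)/2$. Apart from this, $\nu(w)\geq0$ for all roots of $f$;\\
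(iii) $N_f=\beta_f^{(D-1)/2}\delta_f$, and the product of all $\delta_f$ is $\beta-\alpha$.
\end{lemma}
\pf If $\ell\nmid\beta$, then all solutions of (\ref{z}) are units. Let $\ell\mid\beta$ and put $h=\nu(\beta)/2=-\nu(\gamma)$. By its Newton polygon, (\ref{z}) has one solution of valuation $h$ and one of valuation $-h$, and the others are units. So exactly one root of each type has $\nu(w)<0$. We assign the full power of $\ell$ in $\beta$ to the factor of this root. This defines $\beta_f$ and gives (i) and (ii).

If $\nu(z)=h$, then $\nu(1+\gamma z)=(D-1)h$ by (\ref{z}), so $\nu(X)=(D-1)h$. For the other roots $X\equiv\alpha$ is a unit. Now (iii) follows from (\ref{det}).
\epf

\begin{lemma}\label{quad}
Let $f$ be a quadratic factor with zeros $Y,Y'$, and put $S=Y+Y'$. Then the following hold:\\
(i) $S\neq0$, and $S<0$ if $s\geq2$. Moreover $N_f=(\beta-\alpha)^2+R|S|(\beta-\alpha)$, where
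$$R=\frac{D(t-s)+(s+1)(t+1)}{|D(s-1)(t-1)-(t-s)|}>\frac1D\,;$$
(ii) $\beta_f\mid(D-1)^2$, $\ (\beta/\beta_f)\mid(D-1)S$ and $\alpha\mid(D+1)S$;\\
(iii) $\beta<8D(D-1)^3$, and every divisor of $\beta$ coprime to $D-1$ is less than $8D$.
\end{lemma}
\pf Put $P=yy'$, $H=E(q+1)-4qD$ and
$$G=D(q+1)-E=D(s-1)(t-1)-(t-s).$$
Conjugate eigenvalues have equal multiplicities, so Lemma \ref{spec}(iii) gives
\begin{equation}\label{pair}
G(P+4q)+gHS=0 .
\end{equation}
Here $0<P+4q<8q$, and $H>0$ as $E>2D\sqrt q$. Also $G<0$ if $s=1$, and $G>0$ if $s\geq2$.

(i): The claims on $S$ follow from (\ref{pair}). For the formula, eliminate $P$ from $g^2N_f=(s+t)^2+(s+t)gS+P$.

(ii): Rewrite (\ref{pair}) as
$$(q+1)\bigl(D(P+4q)+gES\bigr)=E(P+4q)+4qDgS .$$
For $\ell\mid\alpha\beta$ this gives $\nu(gES)\geq\min\{\nu(P),\nu(q)\}$, that is,
$$\nu\bigl(((D+1)\beta+(D-1)\alpha)S\bigr)\geq\nu(\alpha\beta)+\min\{0,\nu(ww')\}.$$
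If $\ell\nmid\beta_f$, the minimum is $0$, and the last two divisibilities follow. If $\ell\mid\beta_f$, then $\nu(S)=0$ and $\nu(ww')\geq-\nu(\beta)/2$, so $\nu(D-1)\geq\nu(\beta)/2$.

(iii): We have $|G|/H<D/E$. For $s\geq2$ this is equivalent to $E^2>4qD^2$, and for $s=1$ it follows from $|G|/H=1/((D+1)t-D+1)$. So (\ref{pair}) gives $g|S|<8qD/E$, and hence $(D+1)|S|<8D\alpha$. As $\alpha$ and $\beta$ are coprime, both bounds now follow from (ii).
\epf

\begin{lemma}\label{big}
Every factor $f$ has $\beta_f>1$.
\end{lemma}
\pf If $f$ is quadratic, then $N_f>(\beta-\alpha)^2\geq\delta_f$, so $\beta_f>1$.

Suppose that $f$ is linear and $\beta_f=1$. Then $w^2$ is an integer, and so is $w$ if $D$ is even. By (\ref{z}),
$$\alpha/\beta=|z^{D+1}-\varepsilon|^2/|z^{D-1}-\varepsilon|^2 ,$$
which is a quotient of positive integers not exceeding $4$. So $\beta\in\{2,3,4\}$, and only one factor of each type has $\beta_f>1$. The remaining roots, at least $D-4$ in number, belong to linear factors. Their numbers $X$ are distinct positive integers with product dividing $\beta-\alpha\leq3$, so there are at most two of them. Hence $D=6$, and both factors with $\beta_f=\beta$ are quadratic. Then $\beta\mid25$ by Lemma \ref{quad}(ii), a contradiction.
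\epf

\noindent{\em Proof of Theorem \ref{moore}: }
First assume that there is a quadratic factor $f$. We consider four cases.

\smallskip
{\em $D$ is even.} Let $\ell\mid\beta/\beta_f$. The unit solutions of (\ref{z}) reduce, with multiplicities, to the solutions of $z^{D-1}\equiv\varepsilon$. Suppose that $w+w'\equiv0$. Then $z'\equiv-z^{\pm1}$, which forces $\ell=2$, since $D-1$ is odd. But $z^{D-1}-1$ is separable modulo $2$, so this is impossible. Hence $\nu(S)=\nu(\beta)/2$, and $\ell\mid D-1$ by Lemma \ref{quad}(ii). Thus every prime divisor of $\beta$ divides $D-1$. There are at least $D/4$ factors of type $1$, so Lemmas \ref{val}(i) and \ref{big} give $D-1\geq3^{D/4}$. This is false for $D\geq6$.

\smallskip
{\em $D=2n+1$ with $n=4$ or $n\geq6$.} Let $\omega$ be the number of prime divisors of $2n$, so that $\omega\leq n/3$. Let $j$ be the number of factors $f'$ of type $-1$ with $\beta_{f'}$ coprime to $2n$. These factors are linear by Lemma \ref{quad}(ii), and there are at most $\omega$ other factors of type $-1$. So $j\geq n+1-2\omega\geq n/3+1$, and $j\geq3$. The product of these $j$ pairwise coprime odd numbers $\beta_{f'}>1$ is at least $35\cdot3^{j-2}>48j-40\geq8D$. This contradicts Lemma \ref{quad}(iii).

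\smallskip
{\em $D=11$.} With $j$ as before we have $j\geq2$, and so $j=2$, since $3\cdot7\cdot11>88$. The other four roots of type $-1$ then form two quadratic factors. Hence $\beta\leq100uu'$, where $3\leq u<u'$ are the numbers $\beta_{f'}$ of the two linear factors. They are coprime to $10$. From $u'^5<4\beta$ we get $u'^4<400u$. This fails for $(u,u')=(3,7)$ and for $u'\geq9$.

\smallskip
{\em $D=7$.} The roots of type $1$ are the zeros of $w^3+\gamma w^2-2w-\gamma$, that is, the solutions of
$$X(X-\alpha-\beta)^2=\beta(X-\beta)^2 .$$
These three numbers $X$ have product $\beta^3$, so $\delta_{f'}=1$ for all factors $f'$ of type $1$. One of these factors is linear, say with $X=u^3$ and $u=\beta_{f'}\geq2$. Substituting, we see that $\beta/u$ is a square $\tau^2$ and that
$$\alpha=(u^2-\tau^2)(u\mp\tau).$$

If all three factors are linear, it follows that $\beta=(\tau_1\tau_2\tau_3)^2$, with $2\leq\tau_1<\tau_2<\tau_3$ pairwise coprime and $\tau_3^6<4\beta$. So $\tau_3^2<2\tau_1\tau_2$, and $\tau_3\leq6$ by Lemma \ref{quad}(iii). There is no such triple.

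So we may take $f$ to be of type $1$. Then $\beta_f=\tau^2$ with $\tau\in\{2,3,6\}$, $N_f=\tau^6$ and $S=u(\tau^2-u^2)$. As $\alpha>1$, we have $S<0$, and thus $\tau<u<2\tau$ by $X<4\beta$. From $\alpha\mid8S$ we get $(u\mp\tau)\mid8$. With $\alpha<\beta$, this leaves
$$(\alpha,\beta)=(5,12),\ (7,36),\ (13,252),\ (32,45).$$
The formula in Lemma \ref{quad}(i) gives $R\leq1/7$ in the first three cases, contrary to $R>1/D$. In the last case it gives $R=7/13$, whereas $s\geq32$ implies $R<1/2$.

\smallskip
It remains to treat the case that all $Y$ are rational. Let $D\geq7$. By Bertrand's postulate there is a prime $\ell$ with $(D+1)/2<\ell\leq D-2$, and it does not divide $2D(D^2-1)$.

Suppose that $\ell\mid\alpha\beta$. Then the unit solutions of the two equations (\ref{z}) reduce to all $L$-th roots of unity, where $L=2(D+1)$ or $2(D-1)$. Let $\zeta$ be a primitive one. As $L\geq12$, both $\zeta+\zeta^{-1}$ and $\zeta^2+\zeta^{-2}$ are non-zero reductions of roots. Squares and quotients of roots are rational. So $\zeta^2+\zeta^{-2}\in\mathbb F_\ell$, and then $\zeta+\zeta^{-1}\in\mathbb F_\ell$. Hence $L$ divides $\ell\pm1$, which is too small.

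So $\ell\nmid\alpha\beta$. Newton's identities for $z^{2D}(z+\gamma)^2-(1+\gamma z)^2$ show that, summing over the roots,
$$\textstyle\sum(z^{2i}+z^{-2i})=2\gamma^{2i}-2\qquad(1\leq i<D).$$
As $z^2+z^{-2}$ is rational, we have $z^2+z^{-2}\equiv z^{2\ell}+z^{-2\ell}$. Multiplying by $z^2+z^{-2}$ and summing gives
$$2\gamma^4-2+2D\equiv2\gamma^{2\ell+2}+2\gamma^{2\ell-2}-4\equiv2\gamma^4-2 .$$
So $\ell\mid 2D$, a contradiction.

Finally let $D=6$. Then $\gamma$ and all roots are rational, and the roots of type $\varepsilon$ are the zeros of
$$F_\varepsilon(w)=w^3+\varepsilon w^2-2w-\varepsilon+\gamma(w^2+\varepsilon w-1).$$
Take $\ell=2$. As $w^3+w^2+1$ and $w^2+w+1$ are irreducible modulo $2$, we must have $\nu(\gamma)=0$. Then $F_\varepsilon\equiv w(w+1)^2$, so $F_\varepsilon$ has two odd zeros. Hence $F_\varepsilon(1)F_\varepsilon(-1)=-(1-\varepsilon\gamma)^2$ has valuation at least $6$. This cannot hold for both values of $\varepsilon$, and the theorem is proved.
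\epf

\section{Strongly distance-regular graphs with diameter at least six}
We now combine the previous sections. Only five of the numbers $p^i_{DD}$ are needed.

\begin{theorem}\label{five}
Let $\Gamma$ be a distance-regular graph with diameter $D\geq6$ and $a_D>0$. Then $p^1_{DD},\ldots,p^5_{DD}$ are not all equal.
\end{theorem}
\pf Suppose that they are equal. Theorem \ref{mirror} with $m=4$ gives
\begin{align}
b_{D-1}+c_D&=k+1, & b_{D-1}c_{D-1}&=b_1,\label{e1}\\
b_{D-2}+c_{D-1}&=b_1+c_2, & b_{D-2}c_{D-2}&=b_2c_2.\label{e2}
\end{align}
By (\ref{e1}), we have $b_{D-1}=a_D+1\geq2$ and $c_{D-1}\leq b_1/2$. So (\ref{e2}) gives $b_{D-2}\geq b_1/2+c_2$ and
$$c_4(b_1+2c_2)\leq c_{D-2}(b_1+2c_2)\leq2b_2c_2 .$$
By Proposition \ref{ineq}, $c_2=1$. The same inequality then gives $c_{D-2}=1$, and so $b_{D-2}=b_2$. Thus $(c_2,b_2)=(c_4,b_4)$, and Theorem \ref{known}(iii) with $i=j=2$ shows that $b_1=b_2$. Now (\ref{e2}) and (\ref{e1}) give $c_{D-1}=1$, $b_{D-1}=b_1$ and $c_D=a_1+2$.

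As $c_2=1$, the neighborhood of a vertex is a disjoint union of cliques of size $s=a_1+1$, say $t+1$ of them. So $\Gamma$ has the intersection array of Theorem \ref{moore}, with $st=b_{D-1}\geq2$. This is a contradiction.
\epf

The following is the main result of this paper.

\begin{theorem}\label{main}
Let $\Gamma$ be a distance-regular graph with diameter $D\geq6$. Then the distance-$D$ graph of $\Gamma$ is strongly regular if and only if $\Gamma$ is antipodal.
\end{theorem}
\pf Antipodal graphs are strongly distance-regular. Conversely, let $p^1_{DD}=\cdots=p^{D-1}_{DD}$. Then $a_D=0$ by Theorem \ref{five}. So $p^1_{DD}=0$, and $\Gamma$ is antipodal.
\epf

\begin{cor}\label{small}
A distance-regular graph is a counterexample to Fiol's conjecture if and only if its intersection array has one of the forms
$$\{k,\,pc,\,b_2,\,p;\ 1,\,c_2,\,c,\,k+1-p\},$$
$$\{k,\,pc,\,b_2,\,(p-1)c+c_2,\,p;\ 1,\,c_2,\,c_3,\,c,\,k+1-p\},$$
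where $p\geq2$.
\end{cor}
\pf By Theorem \ref{main}, the diameter is four or five. Apply Theorem \ref{mirror} with $m=D-2$, and put $p=b_{D-1}$ and $c=c_{D-1}$. As $a_D=p-1$, the graph is antipodal exactly when $p=1$.
\epf

\noindent
{\bf Remark.} For $D\leq5$ the second equation in (\ref{e2}) is not available, and it is this equation that forces $c_2=1$. We do not know whether a graph with one of the arrays in Corollary \ref{small} exists.

\end{document}
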